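\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The long-range $O(\infty)$ model in a half-space]{Surface critical exponents of the\\ long-range $O(\infty)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine surface critical exponents of the $O(N)$ ferromagnet with couplings decaying like $|x|^{-d-\alpha}$, $0<\alpha<\min\{d,2\}$, on the lattice half-space with a free boundary, in the limit $N\to\infty$. Near the surface, the critical two-point function and the spontaneous magnetization are governed by a single exponent. It has the Gaussian value $\alpha/2$ if $d\geq2\alpha$. If $d<2\alpha$, it is strictly smaller and is the root of an explicit transcendental equation. In that case we also prove that the two-point function has a universal, M\"obius covariant scaling limit, which is a Green function of a fractional Hardy operator.
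\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Setting of the problem}

The subject of this paper is the long-range $O(N)$ ferromagnet on the half-space $\Z^d_+=\{x=(x',x_d)\in\Z^d: x_d\geq1\}$, with formal Hamiltonian
\begin{equation}\label{eq:ham}
-\frac12\sum_{x,y}J(x-y)\,S_x\cdot S_y-b\sum_xS_x^{(1)} .
\end{equation}
The spins $S_x$ are unit vectors in $\R^N$ and $b\geq0$ is a magnetic field. The boundary is free, that is, there are no spins in $\{x_d\leq0\}$. We always assume that $d\geq1$, $0<\alpha<\min\{d,2\}$, $J(0)=0$ and
$$
J(x)=J(-x)=J(x',-x_d)>0\ \text{ for }x\neq0,\qquad
\lim_{|x|\to\infty}|x|^{d+\alpha}J(x)=\mathcal A:=\frac{2^\alpha\,\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}|\Gamma(-\frac\alpha2)|}.
$$
The value of $\mathcal A$ only fixes the unit of temperature. It is chosen so that the symbol $\widehat L(k)$ of
$$
Lf(x):=\sum_{y\in\Z^d}J(x-y)(f(x)-f(y))
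$$
satisfies $|k|^{-\alpha}\widehat L(k)\to1$ as $k\to0$. Let $G(x,y)$ be the Green function of $L$ on $\Z^d$ and put
$$
\beta_c:=G(0,0).
$$

On the full lattice, the limit $N\to\infty$ leads to one scalar equation for a mass. The critical inverse temperature is $\beta_c$, the critical two-point function is $G/\beta_c$, and the upper critical dimension is $2\alpha$; see \cite{Jo,St,KT}. In a half-space one obtains instead an infinite nonlinear system, with an unknown mass in every layer. Our aim is to extract from this system the behavior of the spins near the surface. The most interesting range is $d<2\alpha$, where the answer differs from that for the Gaussian model.

\subsection{Main result}

We first say which limit is taken and introduce the exponent that appears in the theorems.

\subsubsection*{Definition of the model}

For a finite set $\Lambda\subset\Z^d_+$, let $\mathbf E_{\Lambda,N}$ be the Gibbs expectation at inverse temperature $N\beta$ for \eqref{eq:ham}, with the sums restricted to $\Lambda$ and the uniform a priori measure on the sphere. We show in Section \ref{s:comp} that the limits
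\begin{equation}\label{eq:limits}
\cC_{\beta,b}(x,y):=\lim_{\Lambda\uparrow\Z^d_+}\lim_{N\to\infty}\mathbf E_{\Lambda,N}[S_x\cdot S_y],
\qquad
M_{\beta,b}(x):=\lim_{\Lambda\uparrow\Z^d_+}\lim_{N\to\infty}\mathbf E_{\Lambda,N}[S_x^{(1)}]
\end{equation}
exist. The critical two-point function is $\cC:=\cC_{\beta_c,0}$. By the spontaneous magnetization $M_\beta(x)$ we mean any limit point of $M_{\beta,b}(x)$ as $b\downarrow0$.

\subsubsection*{Definition of the exponent $p$}

Define a meromorphic function $\Psi$ by
$$
\Psi(\nu^2):=\frac{\Gamma(\frac{1+\alpha}2+i\nu)\,\Gamma(\frac{1+\alpha}2-i\nu)}{\Gamma(\frac12+i\nu)\,\Gamma(\frac12-i\nu)} .
$$
Given $q$, we write
$$
\mu:=q-\tfrac{\alpha-1}2,\qquad g(q):=\Psi(-\mu^2)=\tfrac1\pi\,\Gamma(1+q)\,\Gamma(\alpha-q)\sin\pi(\tfrac\alpha2-q).
$$
These quantities enter through the identity
\begin{equation}\label{eq:power}
(-\Delta)^{\alpha/2}(x_d)_+^q=g(q)\,x_d^{q-\alpha}\quad\text{in }\R^d_+=\{x_d>0\},\qquad -1<\operatorname{Re}q<\alpha,
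\end{equation}
where $(x_d)^q_+:=0$ for $x_d\leq0$. For real $q$ this follows from \cite{BD} and \cite[Appendix A]{FM}, and it extends to complex $q$ by analyticity. (The regional operator used there is $(-\Delta)^{\alpha/2}-g(0)x_d^{-\alpha}$.)

If $d\geq2\alpha$, we set $p:=\alpha/2$. If $d<2\alpha$, then $d\leq3$, and we let
$$
\tau(\nu):=\begin{cases}1,&d=1,\\ \nu\tanh\pi\nu,&d=2,\\ \nu^2,&d=3,\end{cases}
\qquad
I:=\begin{cases}[0,\alpha),&d=1,2,\\ (\frac{\alpha-1}2,\alpha),&d=3,\end{cases}
$$
and, for $q\in I$,
\begin{equation}\label{eq:R}
R(q):=\int_0^\infty\Big(\frac{\tau(\nu)}{\Psi(\nu^2)-g(q)}-\nu^{d-1-\alpha}\Big)d\nu+\one_{\mu<0}\,\frac{\pi\tan\pi|\mu|}{\Psi'(-\mu^2)} .
\end{equation}
The last term can only occur for $d=2$. In Appendix \ref{s:p} we prove that $R$ is continuous and strictly decreasing and that there is a unique
\begin{equation}\label{eq:p}
p\in I\quad\text{with}\quad R(p)=0;\qquad\text{it satisfies}\quad 0<p<\tfrac\alpha2 .
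\end{equation}

\subsubsection*{Notation}

The minimum of $s$ and $t$ is denoted by $s\wedge t$, and $\jb x:=1+|x|$. The symbol $\lesssim$ stands for an inequality up to a constant, which may depend on $d,\alpha,J$, and $\sim$ stands for two such inequalities in opposite directions. For $z\geq1$ we use the decreasing function
$$
E(z):=\begin{cases}z^{\alpha-d},&d<2\alpha,\\ z^{-\alpha}(1+\alpha\ln z),&d=2\alpha,\\ z^{-\alpha},&d>2\alpha.\end{cases}
$$

\subsubsection*{Main result -- Surface exponents and scaling limit}

\begin{theorem}\label{main}
Let $0<\alpha<d\wedge2$, let $p$ be as above and let $\epsilon>0$.
\begin{enumerate}
\item For all $x,y\in\Z^d_+$, with $r:=\jb{x-y}$,
$$
r^{\alpha-d}\Big[\Big(1\wedge\frac{x_d}r\Big)\Big(1\wedge\frac{y_d}r\Big)\Big]^{p+\epsilon}
\lesssim_\epsilon\cC(x,y)\lesssim_\epsilon
r^{\alpha-d}\Big[\Big(1\wedge\frac{x_d}r\Big)\Big(1\wedge\frac{y_d}r\Big)\Big]^{p-\epsilon}.
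$$
\item Let $\beta-\beta_c>0$ be sufficiently small and define $\xi$ by $E(\xi)=\beta-\beta_c$. Then for all $x\in\Z^d_+$,
$$
(\beta-\beta_c)^{\frac12}\Big(1\wedge\frac{x_d}\xi\Big)^{p+\epsilon}\lesssim_\epsilon M_\beta(x)\lesssim_\epsilon(\beta-\beta_c)^{\frac12}\Big(1\wedge\frac{x_d}\xi\Big)^{p-\epsilon}.
$$
\end{enumerate}
\end{theorem}

In the usual notation \cite{Di}, the surface exponents therefore exist and are given by
$$
\eta_\perp=2-\alpha+p,\qquad \eta_\parallel=2-\alpha+2p\quad(d\geq2),\qquad \beta_1=\frac12+\frac{p}{\alpha\wedge(d-\alpha)} .
$$
We stress that $N$ tends to infinity first. We prove nothing about finite $N$, and we do not determine possible slowly varying corrections to the power laws.

For $d<2\alpha$ we also find the scaling limit. Let $\rho(x,y)$ be the hyperbolic distance in $\R^d_+$, given by $2\sinh(\rho/2)=|x-y|/\sqrt{x_dy_d}$. For $d=1,2,3$, respectively, put
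$$
K_m(\rho):=\frac{e^{-m\rho}}{2m},\qquad
K_m(\rho):=\frac1{2\pi}\int_\rho^\infty\frac{e^{-mt}\,dt}{\sqrt{2\cosh t-2\cosh\rho}},\qquad
K_m(\rho):=\frac{e^{-m\rho}}{4\pi\sinh\rho}.
$$
For $q\in I$ let $\mu_0:=\mu$, which may be negative. For $k\geq1$ let $\mu_k$ be the unique solution of $\Psi(-\mu_k^2)=g(q)$ in $(k+\frac{\alpha-1}2,k+\frac{\alpha+1}2)$. We define
\begin{equation}\label{eq:Gq}
\cG_q(x,y):=(x_dy_d)^{\frac{\alpha-d}2}\sum_{k=0}^\infty\frac{K_{\mu_k}(\rho(x,y))}{\Psi'(-\mu_k^2)} .
\end{equation}
As we will see in Section \ref{s:cont}, this is a Green function of the Hardy operator $(-\Delta)^{\alpha/2}-g(q)x_d^{-\alpha}$.

\begin{theorem}\label{scaling}
Let $d/2<\alpha<d\wedge2$. Then, locally uniformly in $x\neq y$ in $\R^d_+$,
$$
\lim_{n\to\infty}n^{d-\alpha}\beta_c\,\cC(\lceil nx\rceil,\lceil ny\rceil)=\cG_p(x,y).
$$
\end{theorem}

The limit does not depend on $J$. By \eqref{eq:Gq}, it is covariant with weight $(d-\alpha)/2$ under all M\"obius transformations of $\R^d_+$.

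\begin{remark}\label{rem}
(a) As $\alpha\downarrow d/2$ with $d\leq3$ fixed,
$$
p=\frac\alpha2-\frac{8\,\Gamma(d/2)^2}{d^2\,\Gamma(d/4)^4}\,(2\alpha-d)+O((2\alpha-d)^2).
$$
(b) In dimensions one and three, $p>\frac{\alpha-1}2$. In dimension two this holds for $\alpha$ near $1$, but $p<\frac{\alpha-1}2$ for $\alpha$ near $2$. Hence at some intermediate $\alpha$ the coupling $g(p)$ reaches $\Psi(0)$, which is the sharp Hardy constant of the half-space \cite{BD}. When $p<\frac{\alpha-1}2$, the spin system does not select the minimal Green function, since $\cG_{\alpha-1-p}$ is smaller and belongs to the same coupling. Both (a) and (b) are verified in Appendix \ref{s:p}.
\end{remark}

The proof rests on the following two theorems. For the first, fix a symmetric matrix $\mathsf J$ with nonnegative entries and zero diagonal. A real symmetric matrix $A$, indexed by a finite subset $Y$ of the index set of $\mathsf J$, is called \emph{admissible} if it is positive definite and $A^{-1}(x,y)=-\mathsf J(x,y)$ for all $x\neq y$ in $Y$.

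\begin{theorem}[Comparison principle]\label{comp}
Every vector in $(0,\infty)^Y$ is the diagonal of exactly one admissible matrix. If $A_1,A_2$ are admissible on $Y_1\subset Y_2$ and $A_1(x,x)\leq A_2(x,x)$ for all $x\in Y_1$, then $A_1(x,y)\leq A_2(x,y)$ for all $x,y\in Y_1$.
\end{theorem}

The second theorem explains the role of $R$. Let $\sigma_d:=(2\pi)^{-d}|\mathbb S^{d-1}|$.

\begin{theorem}[Diagonal asymptotics]\label{diag}
Let $d<2\alpha$, $q\in I$ and $h(x)=(x_d)_+^q$. The minimal Green function $G_h$ of $L-(Lh)/h$ on $\Z^d_+$, with zero exterior condition, satisfies
$$
G_h(x,x)=\beta_c+\big(\sigma_dR(q)+o(1)\big)\,x_d^{\alpha-d}\qquad\text{as }x_d\to\infty .
$$
\end{theorem}

\subsection{Background and motivation}

A free surface has critical exponents of its own, which are not determined by those of the bulk \cite{Di}. The limit $N\to\infty$ is one of the few settings in which they can be computed exactly below the upper critical dimension. For translation invariant systems this limit is described by the spherical model \cite{St,KT}; a recent probabilistic account is \cite{AK}. Knops \cite{Kn} observed that without translation invariance one needs a separate constraint at each site. Results on the spherical model with a surface and one global constraint, such as \cite{Ba}, therefore concern a different model.

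For short-range couplings, Bray and Moore \cite{BM} solved a continuum version of the resulting equations by making an inverse square ansatz for the mass. They found $\eta_\parallel=d-2$ for $2<d<4$; see \cite{DR} for later developments. Putting formally $\alpha=2$ and $d=3$ in \eqref{eq:R} gives their value $p=1/2$. Their computation can be rephrased as a gap equation on hyperbolic space \cite{GK}, and we use this geometry as well.

For long-range couplings, the bulk exponents were computed by Joyce \cite{Jo} for the spherical model and by Fisher, Ma and Nickel \cite{FMN} in an expansion around $\alpha=d/2$. Rigorous results for finite $N$ near $\alpha=d/2$ are due to Slade \cite{Sl}. Conformal invariance in the bulk is derived by field-theoretic methods in \cite{PRRZ}. Boundaries and defects have been taken up only recently. Bianchi, Cardinale and de Sabbata \cite{BCS} construct defects perturbatively and name their analysis at large $N$ as an open direction. Girault and Paulos \cite{GP} study interfaces of the one-dimensional long-range Ising theory by perturbation theory and the numerical bootstrap. We know of no earlier exact determination, rigorous or heuristic, of the surface exponents of \eqref{eq:ham} for $d<2\alpha$.

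\subsection{Method of proof and organization of the paper}

In finite volume, $\beta$ times the two-point function is the admissible matrix with constant diagonal $\beta$. We do not solve this constraint. By Theorem \ref{comp}, which is proved in Section \ref{s:comp}, it suffices to find Schr\"odinger operators whose Green functions have diagonal below, respectively above, $\beta$. We use the discrete Hardy operators $L-(Lh)/h$, where $h$ is a power of $x_d$ with slowly varying exponent.

Their Green functions are estimated in Section \ref{s:green}. On the diagonal they agree with $G$ to leading order, so what matters is the difference $G_h-G$, which we study in Section \ref{s:diff}. The continuum kernels $\cG_q$ are analyzed in Section \ref{s:cont}, and Theorem \ref{diag} is proved in Section \ref{s:diag}.

Far from the surface, exponents $q>p$ thus give lower barriers and exponents $q<p$ give upper barriers. For the upper barrier the first layers are removed by a translation. For the lower barrier they cannot simply be deleted, because a Dirichlet condition would alter the exponent when $q<\frac{\alpha-1}2$. Instead we let the exponent start near $\alpha$ and decrease slowly. Letting it drop to zero at distance $\xi$ produces barriers for the magnetization. This is carried out in Section \ref{s:main}.

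\section{Proof of the comparison principle (Theorem \ref{comp})}\label{s:comp}

Theorem \ref{comp} is a Griffiths inequality at $N=\infty$. It follows from a variant of Chen's theorem \cite{Ch} that Hadamard squares of inverse $M$-matrices are inverse $M$-matrices; see also \cite{DMS}. We include a proof of the form that we need.

\begin{lemma}\label{hadamard}
Let $A$ be positive definite on a finite set $Y$, with $A^{-1}(x,y)\leq0$ for $x\neq y$, and let $B(x,y):=A(x,y)^2$. If $u$ and $v$ are nonnegative linear combinations of columns of $A$, then $B^{-1}(uv)\geq0$, where $uv$ is the pointwise product.
\end{lemma}

\begin{proof}
The entries of $A$ are nonnegative, and $B$ is positive definite by Schur's product theorem. We use induction on $|Y|$, the case $|Y|=1$ being trivial. Fix $z\in Y$ and let a prime denote restriction to $Y'=Y\setminus\{z\}$. By the Schur complement formula, $A'$ satisfies the hypothesis. The identity $AA^{-1}=1$ shows that $A(\cdot,z)'$ is a nonnegative combination of columns of $A'$. Hence $w:=(B')^{-1}B(\cdot,z)'\geq0$ by induction.

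For any vector $f$, the number $(B^{-1}f)(z)$ is a positive multiple of $f(z)-\sum_{y\in Y'}w(y)f(y)$. If $u$ is a column of $A$, then $u^2$ is a column of $B$, so $(B^{-1}u^2)(z)\geq0$, that is, $\sum wu^2\leq u(z)^2$. For two columns $u,v$, the Cauchy--Schwarz inequality now gives $\sum wuv\leq u(z)v(z)$, that is, $(B^{-1}(uv))(z)\geq0$. The general case follows by bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
The positive definite matrices with a given diagonal form a bounded convex set. On this set
\begin{equation}\label{eq:functional}
A\mapsto\ln\det A+\tr\mathsf JA
\end{equation}
is strictly concave and tends to $-\infty$ at the relative boundary. Its critical points are exactly the admissible matrices. This proves the first assertion.

Write $A=(D-\mathsf J)^{-1}$ with $D$ diagonal. Then $\partial A(x,y)/\partial D_z=-A(x,z)A(z,y)$. The bijection taking $D$ to the diagonal of $A$ thus has Jacobian $-B$ and is a diffeomorphism. Regarding $A$ as a function of its diagonal, we obtain from Lemma \ref{hadamard}
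$$
\frac{\partial A(x,y)}{\partial A(z,z)}=\Big(B^{-1}\big(A(\cdot,x)A(\cdot,y)\big)\Big)(z)\geq0 .
$$
This proves the second assertion if $Y_1=Y_2$. In general, add $\delta>0$ to the diagonal of $A_1^{-1}$ and extend this diagonal to $Y_2$ by a large constant $t$. As $t\to\infty$, the corresponding admissible matrix on $Y_2$ tends to $(A_1^{-1}+\delta)^{-1}\oplus0$, whose diagonal is strictly below that of $A_2$. We apply the case already proved and let $t\to\infty$ and then $\delta\to0$.
\end{proof}

Let us deduce the existence of the limits \eqref{eq:limits}. We add a site $\dagger$ and put $\mathsf J(x,y):=J(x-y)$ and $\mathsf J(x,\dagger):=b$. By rotation invariance we may replace $S_x^{(1)}$ by $S_x\cdot S_\dagger$, with a further uniformly distributed spin $S_\dagger$. For $N>k$, the Gram matrix $Q$ of $k$ independent uniform unit vectors in $\R^N$ has density proportional to $(\det Q)^{(N-k-1)/2}$ on the positive definite matrices with unit diagonal \cite[Section 5.1]{Mu}. The Gibbs factor is $\exp(\frac12N\beta\tr\mathsf JQ)$. By Laplace's method, $\beta Q$ concentrates at the maximizer of \eqref{eq:functional}. Thus
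\begin{equation}\label{eq:largeN}
\beta\lim_{N\to\infty}\mathbf E_{\Lambda,N}[S_x\cdot S_y]=A_\Lambda(x,y),\qquad
\beta\lim_{N\to\infty}\mathbf E_{\Lambda,N}[S_x^{(1)}]=A_\Lambda(x,\dagger),
\end{equation}
where $A_\Lambda$ is the admissible matrix on $\Lambda\cup\{\dagger\}$ with constant diagonal $\beta$. Its entries are at most $\beta$ and, by Theorem \ref{comp}, increase with $\Lambda$. So they converge. For $b=0$ the site $\dagger$ decouples and will be omitted.

\section{Green function bounds for discrete Hardy operators}\label{s:green}

We fix $\bar q\in(\alpha/2,\alpha)$ such that
\begin{equation}\label{eq:qbar}
L(x_d)_+^{\bar q}<0\qquad\text{on }\Z^d_+ .
\end{equation}
Every $\bar q$ close enough to $\alpha$ will do. Indeed, in $\sum_wJ(w)(x_d^{\bar q}-(x_d+w_d)_+^{\bar q})$ the terms with $|w|<x_d/2$ contribute at most $Cx_d^{\bar q-\alpha}$, by Taylor's formula and the evenness of $J$. The others contribute at most
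$$
Cx_d^{\bar q-\alpha}-\sum_{w_d\geq x_d}J(w)w_d^{\bar q}\leq\Big(C-\frac c{\alpha-\bar q}\Big)x_d^{\bar q-\alpha},
$$
where $c,C>0$ do not depend on $\bar q$.

For $0<\eta\leq1$, let $\cH_\eta$ be the set of functions
$$
h(z)=\exp\int_1^zq_h(t)\,\frac{dt}t\quad(z>0),\qquad h(z)=0\quad(z\leq0),
$$
where $q_h:(0,\infty)\to[0,\bar q]$ is nonincreasing and $|q_h(t)-q_h(s)|\leq\eta|\ln(t/s)|$. Such an $h$ is nondecreasing, and $h(tz)\leq t^{\bar q}h(z)$ for $t\geq1$. We write $h(x):=h(x_d)$. \emph{All estimates in this section and the next are uniform in $h\in\cH_1$.}

Let $U_h:=(Lh)/h$ and $H_h:=L-U_h$, acting on functions that vanish outside $\Z^d_+$. Splitting the sum for $Lh$ at $|w|=x_d/2$ as above, we find
\begin{equation}\label{eq:U}
|U_h(x)|\lesssim x_d^{-\alpha}.
\end{equation}
A direct computation gives
$$
H_h(hf)(x)=\cL f(x):=\sum_{y\in\Z^d_+}J(x-y)h(y)(f(x)-f(y)),
$$
and so, for finitely supported $f$,
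\begin{equation}\label{eq:gsr}
(hf,H_hhf)=\frac12\sum_{x,y\in\Z^d_+}J(x-y)h(x)h(y)(f(x)-f(y))^2 .
\end{equation}
Hence the restriction of $H_h$ to a finite set $\Lambda$ is positive definite, and its inverse $G_{h,\Lambda}$ is admissible. We extend it by zero and write $G_{h,\Lambda}(x,y)=h(x)\gamma_\Lambda(x,y)h(y)$. Let $X$ be the Markov chain with generator $-\cL$ and $T_\Lambda$ its exit time from $\Lambda$. Then $\gamma_\Lambda(x,y)h(y)$ is the expected time that $X$, started at $x$, spends at $y$ before $T_\Lambda$. The increasing limits as $\Lambda\uparrow\Z^d_+$ are denoted by $G_h$ and $\gamma$.

\begin{theorem}\label{green}
For $h\in\cH_1$, $x,y\in\Z^d_+$ and $r=\jb{x-y}$,
$$
G_h(x,y)\sim r^{\alpha-d}\,\frac{h(x_d)}{h(x_d+r)}\,\frac{h(y_d)}{h(y_d+r)} .
$$
Moreover, $G(x,y)\sim\jb{x-y}^{\alpha-d}$ on $\Z^d$.
\end{theorem}

Continuum bounds with such boundary factors are proved in \cite{CKSV} for the regional fractional Laplacian with nonnegative Hardy potentials. Our proof adapts standard arguments for jump processes; compare \cite{BL,BKK}. Everything in the rest of this section also applies to the \emph{free case}, where $\Z^d_+$ is replaced by $\Z^d$ and $h\equiv1$. This gives the bound on $G$.

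Let $B(x,r)$ be the set of sites $y$ with $|y-x|<r$. For $r\geq1$, since $\bar q<\alpha$,
\begin{equation}\label{eq:rate}
\sum_{|y-x|\geq r}J(x-y)h(y)\sim\omega(x,r):=r^{-\alpha}h(x_d+r).
\end{equation}
Also, $\omega(x,r)\lesssim\omega(y,s)$ if $1\leq s\leq r$ and $|x-y|\leq2r$.

\begin{lemma}\label{exit}
For $r\geq1$ and $T=T_{B(x,r)}$ we have $\E_xT\sim\omega(x,r)^{-1}$ and $\PP_x(T\leq t)\lesssim t\,\omega(x,r)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rate}, the chain leaves the ball at rate $\gtrsim\omega(x,r)$ from each of its points. This bounds $\E_xT$ from above.

Let $f(y):=1\wedge(|y-x|^2/r^2)$. We claim that $-\cL f(y)\lesssim\omega(x,r)$ for $y\in B(x,r)$. Jumps $w$ with $|w|\geq r$ are covered by \eqref{eq:rate}. For the others we use $f(y+w)-f(y)\leq r^{-2}(|w|^2+2(y-x)\cdot w)$. The quadratic term contributes $\lesssim\omega(x,r)$. The linear term contributes nothing in the free case. Otherwise, by the symmetries of $J$, it contributes
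$$
2r^{-2}(y_d-x_d)\sum_{|w|<r,\ w_d>0}J(w)\,w_d\,\big(h(y_d+w_d)-h(y_d-w_d)\big).
$$
This is $\lesssim\omega(x,r)$, because $y_d-x_d\leq y_d$ and $0\leq y_d(h(y_d+s)-h(y_d-s))\lesssim s\,h(y_d+s)$ for $s>0$. The claim follows. Dynkin's formula now gives $\PP_x(T\leq t)\lesssim\omega(x,r)\E_x(t\wedge T)$, which implies the remaining two bounds.
\end{proof}

\begin{lemma}\label{mean}
Let $r\geq1$ and let $u\geq0$ be bounded with $\cL u\leq0$ in $B(x,r)$. Then
$$
u(x)\lesssim\Av_{x,r}(u):=\frac1{\omega(x,r)}\sum_z\frac{h(z)|u(z)|}{(r+|z-x|)^{d+\alpha}} .
$$
\end{lemma}

\begin{proof}
Let $y$ maximize $(r-|y-x|)^{d+\alpha}u(y)$ over $B(x,r)$. Put $s:=\delta(r-|y-x|)$, with a constant $\delta\leq1/4$ to be chosen. It suffices to prove
\begin{equation}\label{eq:meanaux}
u(y)\lesssim(r/s)^{d+\alpha}\Av_{x,r}(u).
\end{equation}
If $s<1$, we keep only the term $z=y$ in the sum and use $\omega(x,r)\lesssim\omega(y,1)\sim h(y)$.

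If $s\geq1$, let $T=T_{B(y,s)}$. For $|z-y|\geq2s$, Lemma \ref{exit} gives
$$
\PP_y(X_T=z)=\sum_w\gamma_{B(y,s)}(y,w)h(w)J(w-z)h(z)\sim\frac{h(z)}{\omega(y,s)|z-y|^{d+\alpha}} .
$$
By \eqref{eq:rate}, these probabilities add up to at least a constant $c>0$, which does not depend on $\delta$. On $B(y,2s)$ we have $u\leq(1-2\delta)^{-d-\alpha}u(y)$ by the choice of $y$. Therefore
$$
u(y)\leq\E_yu(X_T)\leq(1-c)(1-2\delta)^{-d-\alpha}u(y)+C(r/s)^{d+\alpha}\Av_{x,r}(u).
$$
For small $\delta$ this gives \eqref{eq:meanaux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
Let $r\geq1$ and $u:=\gamma_{B(y,2r)}(\cdot,y)$. Then $\cL u\leq0$ away from $y$, and $\sum hu=\E_yT_{B(y,2r)}$ by symmetry. Lemmas \ref{exit} and \ref{mean} give $u\lesssim r^{-d-\alpha}\omega(y,r)^{-2}$ outside $B(y,r)$. By the maximum principle, $u-\gamma_{B(y,r)}(\cdot,y)$ obeys the same bound everywhere. Summing over the radii $2^kr$ and using $d>\alpha$, we obtain
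\begin{equation}\label{eq:tail}
\gamma(x,y)-\gamma_{B(y,r)}(x,y)\lesssim r^{\alpha-d}h(y_d+r)^{-2}\qquad\text{for all }x,y\text{ and }r\geq1 .
\end{equation}
For $x\neq y$, the choice $r=|x-y|$ yields the upper bound, since $h(x_d+r)\sim h(y_d+r)$. For $x=y$, both bounds follow from \eqref{eq:tail} with $r=1$ and from $\gamma_{\{y\}}(y,y)\sim h(y)^{-2}$.

Finally, let $x\neq y$ and $r:=\max\{1,|x-y|/2\}$. We count only those paths which leave $B(x,r)$ by a jump into the disjoint ball $B(y,r)$. This gives
$$
\gamma(x,y)\geq\sum_{w,z}\gamma_{B(x,r)}(x,w)h(w)J(w-z)h(z)\gamma_{B(y,r)}(z,y)\gtrsim\frac{r^{-d-\alpha}}{\omega(x,r)\,\omega(y,r)},
$$
which is the lower bound.
\end{proof}

\section{Difference of Green functions}\label{s:diff}

We now estimate $D_h:=G_h-G$ away from the boundary. As in the treatment of heat kernels by Frank and Merz \cite[Section 5]{FM}, the cancellation comes from a perturbation formula, which is split at a scale comparable to the distance to the boundary. In this section balls and averages refer to the free case.

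\begin{lemma}\label{holder}
There is a $\lambda>0$ such that, if $r\geq4$ and $u$ is bounded with $Lu=0$ in $B(x^0,r)$, then for $x,\tilde x\in B(x^0,r/4)$,
$$
|u(x)|\lesssim\Av_{x^0,r}(u),\qquad|u(x)-u(\tilde x)|\lesssim(|x-\tilde x|/r)^\lambda\Av_{x^0,r}(u).
$$
\end{lemma}

\begin{proof}
Normalize $\Av_{x^0,r}(u)=1$ and let $v:=u\one_{B(x^0,3r/4)}$. Lemma \ref{mean}, applied to $|u|$, shows that $|v|\lesssim1$. Moreover, $|Lv|=|L(u-v)|\lesssim r^{-\alpha}$ in $B(x^0,r/2)$. Dynkin's formula up to the time $t\wedge T_{B(x,r/4)}$ and Lemma \ref{exit} give $|v(x)-e^{-tL}v(x)|\lesssim tr^{-\alpha}$, and likewise at $\tilde x$. Since $\widehat L(k)\sim|k|^\alpha$ on $[-\pi,\pi]^d$, Plancherel's theorem gives
$$
|e^{-tL}v(x)-e^{-tL}v(\tilde x)|\lesssim|x-\tilde x|\,t^{-\frac{d+2}{2\alpha}}\|v\|_2\lesssim|x-\tilde x|\,t^{-\frac{d+2}{2\alpha}}r^{\frac d2}.
$$
It remains to choose $t=r^\alpha(|x-\tilde x|/r)^{\alpha/(d+2)}$.
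\end{proof}

\begin{proposition}\label{difference}
Let $h\in\cH_1$, $r:=x^0_d/2\geq4$ and $B:=B(x^0,r)$. For $x,\tilde x\in B(x^0,r/4)$ and $y\in\Z^d_+$,
\begin{equation}\label{eq:duhamel}
D_h(x,y)=\sum_{z\in B}G(x,z)U_h(z)G_h(z,y)+O(r^{\alpha-d}).
\end{equation}
If $d<2\alpha$, then, for some $\lambda>0$,
\begin{equation}\label{eq:equi}
|D_h(x,y)|\lesssim r^{\alpha-d},\qquad|D_h(x,y)-D_h(\tilde x,y)|\lesssim r^{\alpha-d}(|x-\tilde x|/r)^\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $F:=\one_BU_hG_h(\cdot,y)$. In $B$ we have $LD_h(\cdot,y)=F$, so $u:=D_h(\cdot,y)-GF$ satisfies $Lu=0$ there. Theorem \ref{green} and \eqref{eq:U} give $G_h\lesssim G$, $\|F\|_1\lesssim1$ and $\sup_z\Av_{x^0,r}(G(\cdot,z))\lesssim r^{\alpha-d}$. Hence $\Av_{x^0,r}(u)\lesssim r^{\alpha-d}$. By Lemma \ref{holder}, $u$ obeys both bounds in \eqref{eq:equi}, in any dimension. This proves \eqref{eq:duhamel}.

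If $d<2\alpha$, then $\|\one_BG(x,\cdot)\|_2\lesssim r^{\alpha-d/2}$ and $\|F\|_2\lesssim r^{-d/2}$. Since $0<2\alpha-d<2$, we also have
$$
\|G(x,\cdot)-G(\tilde x,\cdot)\|_2^2\lesssim\int_{\R^d}\frac{1\wedge(|k|^2|x-\tilde x|^2)}{|k|^{2\alpha}}\,dk\lesssim|x-\tilde x|^{2\alpha-d}.
$$
By the Cauchy--Schwarz inequality, $GF$ obeys the bounds in \eqref{eq:equi} as well.
\end{proof}

By Theorem \ref{green},
\begin{equation}\label{eq:bubble}
x_d^{-\alpha}\sum_{z\in B(x,x_d/2)}G(x,z)G_h(z,x)\sim E(x_d).
\end{equation}
Together with \eqref{eq:duhamel}, and the boundedness of $G_h$ for $x_d<8$, this shows that
\begin{equation}\label{eq:rough}
|G_h(x,x)-\beta_c|\leq C_0E(x_d)\qquad\text{for all }h\in\cH_1,\ x\in\Z^d_+ .
\end{equation}

\section{Hardy operators in the continuum}\label{s:cont}

In this section $d<2\alpha$ and $q\in I$. With $t_k:=(k+\frac{1+\alpha}2)^2$, the product formula for the gamma function reads
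\begin{equation}\label{eq:product}
\Psi(\zeta)=\Psi(0)\prod_{k\geq0}\frac{1+\zeta/(k+\frac12)^2}{1+\zeta/t_k}.
\end{equation}
The zeros and poles interlace, so $\Psi$ maps the upper half-plane into itself. In particular, it increases from $-\infty$ to $+\infty$ between consecutive poles and on $(-t_0,\infty)$. By Stirling's formula, $\Psi(\nu^2)=\nu^\alpha(1+O(\nu^{-2}))$ as $\nu\to\infty$. Thus $\Psi$ is a complete Bernstein function and, as $g(q)\leq\Psi(0)$, the function $1/(\Psi-g(q))$ is a Stieltjes function. Their integral representations \cite[Chapters 6 and 7]{SSV} take the form
\begin{equation}\label{eq:fractions}
\Psi(\zeta)=\Psi(0)+\sum_{k\geq0}\frac{c_k\,\zeta}{\zeta+t_k},\qquad
\frac1{\Psi(\zeta)-g(q)}=\sum_{k\geq0}\frac{a_k}{\zeta+\mu_k^2},
\end{equation}
with $c_k>0$ and $a_k=1/\Psi'(-\mu_k^2)>0$.

Taking $\zeta=1$, we see that $a_k\lesssim1+k^2$ uniformly in $q$. Moreover, $K_m(\rho)\leq e^{-(m-m')\rho}K_{m'}(\rho)$ for $m\geq m'>0$. Hence \eqref{eq:Gq} converges and is jointly continuous in $q$ and $x\neq y$. We put $\mathcal K:=\sum_{k\geq0}a_kK_{\mu_k}=a_0K_\mu+\widetilde{\mathcal K}$ and note that
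\begin{equation}\label{eq:decay}
K_\mu(\rho)\lesssim_q e^{-(\frac{d-1}2+\mu)\rho},\qquad\widetilde{\mathcal K}(\rho)\lesssim_q e^{-(\frac{d-1}2+\mu_1)\rho}\qquad\text{for }\rho\geq1 .
\end{equation}

Let $\kappa:=d-\alpha+2q$, and let $\theta:=0$ if $\mu>0$ and $\theta:=\alpha/2$ if $\mu\leq0$. In both cases
\begin{equation}\label{eq:theta}
q+\theta<\alpha\qquad\text{and}\qquad2q+\theta-\alpha>-1 .
\end{equation}

\begin{proposition}\label{continuum}
Let $\psi\in C_c^\infty(\R^d_+)$ and $f(x):=x_d^{-q}\int\cG_q(x,y)\psi(y)\,dy$. Then $f$ is smooth in $\R^d_+$ and
\begin{equation}\label{eq:conteq}
\mathcal A\ \mathrm{p.v.}\!\int_{\R^d_+}\frac{y_d^q\,(f(x)-f(y))}{|x-y|^{d+\alpha}}\,dy=\psi(x).
\end{equation}
Moreover, with constants depending on $q$ and $\psi$,
\begin{equation}\label{eq:fbounds}
|f(x)|\lesssim\jb x^{-\kappa},\qquad x_d|\nabla f(x)|+x_d^2|\nabla^2f(x)|\lesssim(x_d/\jb x)^\theta\jb x^{-\kappa}.
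\end{equation}
\end{proposition}

For $\mu<0$, the gain $x_d^\theta$ plays the role of a Neumann condition. It is what allows us to identify $\cG_q$, rather than $\cG_{\alpha-1-q}$, as the limit of the lattice Green functions.

\begin{proof}
\emph{Step 1.} We recall some facts from spherical analysis \cite{He}. Equip $\R^d_+$ with the hyperbolic volume $dV=x_d^{-d}dx$ and the base point $e_d=(0,\dots,0,1)$, and let $*$ denote convolution with a function of $\rho$. The spherical function $\varphi_\nu$ is the average of $x_d^{(d-1)/2+i\nu}$ over the isometries fixing $e_d$. For $\phi\in C_c^\infty(\R^d_+)$ we have
$$
\phi=\sigma_d\int_0^\infty\varphi_\nu*\phi\;\tau(\nu)\,d\nu ,
$$
and $\varphi_\nu*\phi$ and its covariant derivatives are $O(\jb\nu^{-k}\varphi_0)$ for every $k$. For $m>0$, $K_m$ is the kernel of $(-\Delta_{\rm hyp}-\frac{(d-1)^2}4+m^2)^{-1}$, which has multiplier $(\nu^2+m^2)^{-1}$. In particular, $\int K_m\varphi_0\,dV=m^{-2}$, so $\mathcal K$ is locally integrable by \eqref{eq:fractions}.

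The case $\mu\leq0$ occurs only for $d=2$. Then, in terms of Legendre functions, $2\pi K_m=Q_{m-1/2}(\cosh\rho)$ and $\varphi_{im}=P_{m-1/2}(\cosh\rho)$. The multiplier formula extends to $m=0$ by continuity, and $K_{-m}=K_m+\frac12\tan(\pi m)\varphi_{im}$ for $0<m<\frac12$ \cite[Section 14.9]{DLMF}. Summing over $k$ with the help of \eqref{eq:fractions}, we obtain in all cases
\begin{equation}\label{eq:spectral}
\mathcal K*\phi=\sigma_d\int_0^\infty\frac{\varphi_\nu*\phi}{\Psi(\nu^2)-g(q)}\,\tau(\nu)\,d\nu+\one_{\mu<0}\,\sigma_d\,\frac{\pi\tan\pi|\mu|}{\Psi'(-\mu^2)}\,\varphi_{i\mu}*\phi .
\end{equation}

\emph{Step 2.} Let $P:=x_d^{(d+\alpha)/2}(-\Delta)^{\alpha/2}x_d^{(\alpha-d)/2}$, where functions are extended by zero to $\R^d$. This operator and its multiplier appear in the work of Lu and Yang \cite{LY}. The value $PF(x)$ is controlled by the $C^2$ norm of $F$ near $x$ and by $\int|F|e^{-(d+\alpha)\rho(\cdot,e_d)/2}\,dV$. The covariance of $(-\Delta)^{\alpha/2}$ under similarities and the Kelvin transform shows that $P$ commutes with hyperbolic isometries. Averaging \eqref{eq:power} therefore gives $P\varphi_\nu=\Psi(\nu^2)\varphi_\nu$ for $|\operatorname{Im}\nu|<\frac{1+\alpha}2$.

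By the bounds in Step 1 we may apply $P$ under the integral in \eqref{eq:spectral}, and we find $(P-g(q))(\mathcal K*\phi)=\phi$. For $\phi:=x_d^{(d+\alpha)/2}\psi$ we have $f=x_d^{-\kappa/2}\,\mathcal K*\phi$. Thus
$$
\big((-\Delta)^{\alpha/2}-g(q)x_d^{-\alpha}\big)\big((x_d)_+^qf\big)=\psi,
$$
which is \eqref{eq:conteq} in view of \eqref{eq:power}.

\emph{Step 3.} We have $e^{-\rho(x,e_d)}\sim x_d/\jb x^2$ and $\frac{d-1}2+\mu=\frac\kappa2$. So \eqref{eq:decay} gives $|\mathcal K*\phi|\lesssim(x_d/\jb x^2)^{\kappa/2}$. Convolution commutes with $\Delta_{\rm hyp}$, and so by interior elliptic estimates the same bound holds for $x_d^k|\nabla^k(\mathcal K*\phi)|$. This proves \eqref{eq:fbounds} with $\theta=0$.

Now let $\mu\leq0$. Then $d=2$ and $\mu_1-\mu>1$, so the same argument bounds the contribution of $\widetilde{\mathcal K}$ with an extra factor $x_d/\jb x$. For $K_\mu$ we use that $z^{\mu+1/2}Q_{\mu-1/2}(z)$ is an analytic function of $z^{-2}$ in the unit disc \cite[Section 14.3]{DLMF}, and that
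$$
\cosh\rho(x,y)=\frac{|x'-y'|^2+x_d^2+y_d^2}{2x_dy_d}.
$$
It follows that $|\nabla_x^k(x_d^{-\kappa/2}K_\mu(\rho(x,y)))|\lesssim\jb x^{-\kappa-k}$ for $y\in\operatorname{supp}\phi$ and $\rho(x,y)\geq1$. This proves \eqref{eq:fbounds}, even with $\theta=1$, outside a compact subset of $\R^d_+$. On that subset it follows from the smoothness of $f$.
\end{proof}

\section{Proof of the diagonal asymptotics (Theorem \ref{diag})}\label{s:diag}

We need a version of Theorem \ref{diag} in which $h$ may vary. Let $h_j\in\cH_1$ and $n_j\to\infty$. We say that $(h_j,n_j)$ \emph{has exponent $q$} if $q_{h_j}(n_jz)\to q$ locally uniformly in $z>0$. In this case we put $q_j:=q_{h_j}(n_j)$ and $\tilde h_j(z):=h_j(n_jz)/h_j(n_j)$. Then
\begin{equation}\label{eq:htilde}
\tilde h_j(z)\to z^q\ \text{ locally uniformly},\qquad\tilde h_j(z)\leq z^{q_j}\ \text{ for all }z>0 .
\end{equation}
The inequality holds because $q_{h_j}$ is nonincreasing.

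Let $\cG(x,y)=c_{d,\alpha}|x-y|^{\alpha-d}$ be the kernel of $(-\Delta)^{-\alpha/2}$ on $\R^d$. By dominated convergence in Fourier space,
\begin{equation}\label{eq:free}
n^{d-\alpha}G(\lceil nx\rceil,\lceil ny\rceil)\to\cG(x,y)
\end{equation}
in the sense of distributions. By Lemma \ref{holder}, the convergence is locally uniform in $x\neq y$.

\begin{proposition}\label{convergence}
Let $d<2\alpha$ and let $(h_j,n_j)$ have exponent $q\in I$. Then $\cG_q-\cG$ extends continuously to $\R^d_+\times\R^d_+$, with value $\sigma_dR(q)x_d^{\alpha-d}$ at $(x,x)$, and
$$
n_j^{d-\alpha}D_{h_j}(\lceil n_jx\rceil,\lceil n_jy\rceil)\to(\cG_q-\cG)(x,y)\qquad\text{locally uniformly in }\R^d_+\times\R^d_+ .
$$
\end{proposition}

Theorem \ref{diag} follows by choosing $\bar q\geq q$ and $h_j(z)=z^q$.

\begin{proof}
\emph{Step 1.} Take $\psi$ and $f$ as in Proposition \ref{continuum}. For $x$ in $Z_j:=n_j^{-1}\Z^d_+$ let
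$$
\psi_j(x):=n_j^\alpha\sum_{y\in Z_j}J(n_j(x-y))\,\tilde h_j(y_d)\,(f(x)-f(y)).
$$
We claim that, for large $j$,
\begin{equation}\label{eq:psij}
|\psi_j(x)|\lesssim x_d^{q_j+\theta-\alpha}\jb x^{-\kappa-\theta}.
\end{equation}
We split the sum into three regions. Where $|y-x|<x_d/2$, we pair $y$ with $2x-y$. By Taylor's formula, \eqref{eq:fbounds} and $z\tilde h_j'(z)\lesssim z^{q_j}$, the two values of $\tilde h_j(y_d)(f(x)-f(y))$ add up to $O(|x-y|^2x_d^{q_j+\theta-2}\jb x^{-\kappa-\theta})$. Summation gives the bound in \eqref{eq:psij}.

Where $x_d/2\leq|y-x|\leq\jb x/2$, we have $\tilde h_j(y_d)\lesssim|x-y|^{q_j}$ and $|f(x)-f(y)|\lesssim|x-y|^\theta\jb x^{-\kappa-\theta}$. For $\theta>0$ the latter follows by integrating $\nabla f$ along the polygon through $x$, $x+|x-y|e_d$, $y+|x-y|e_d$ and $y$. Since $q_j+\theta<\alpha$, we again get the bound in \eqref{eq:psij}.

The remaining terms contribute at most a constant times
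$$
\int_{\R^d}\frac{\jb y^{q_j}(\jb x^{-\kappa}+\jb y^{-\kappa})}{(\jb x+\jb y)^{d+\alpha}}\,dy\lesssim\jb x^{q_j-\alpha-\kappa},
$$
where we used $q-\kappa>-d$. As $x_d\leq\jb x$ and $q_j+\theta<\alpha$, this proves \eqref{eq:psij}.

The same estimates show that, for $x$ in a compact subset of $\R^d_+$, the terms with $|x-y|$ very small or very large contribute uniformly little. The others form a Riemann sum. By \eqref{eq:htilde} and \eqref{eq:conteq}, $\psi_j\to\psi$ locally uniformly.

\emph{Step 2.} Let $\tilde G_j(x,y):=n_j^{d-\alpha}G_{h_j}(n_jx,n_jy)$, with $x\in Z_j$ in a fixed compact subset of $\R^d_+$. Theorem \ref{green} and \eqref{eq:htilde} give $\tilde G_j(x,y)\lesssim(n_j^{-1}+|x-y|)^{\alpha-d}y_d^{q_j}$. For $y$ outside a larger compact set we therefore have
$$
\tilde G_j(x,y)|\psi_j(y)|\lesssim y_d^{2q_j+\theta-\alpha}\jb y^{\alpha-d-\kappa-\theta}.
$$
For large $j$ this majorant is uniformly integrable near the boundary, by \eqref{eq:theta}. It is also uniformly integrable at infinity, because its degree tends to $\alpha-2d<-d$.

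We apply Dynkin's formula to $f(\cdot/n_j)$ on finite sets increasing to $\Z^d_+$. Since $f$ vanishes at infinity, this yields
$$
\tilde h_j(x_d)f(x)=n_j^{-d}\sum_{y\in Z_j}\tilde G_j(x,y)\psi_j(y).
$$
By the majorant and Step 1, replacing $\psi_j$ by $\psi$ changes the right side by $o(1)$. Hence
$$
n_j^{-d}\sum_{y\in Z_j}\tilde G_j(x,y)\psi(y)-\int\cG_q(x,y)\psi(y)\,dy\to0 .
$$
By \eqref{eq:equi} and symmetry, the rescaled differences $D_{h_j}$ are locally bounded and equicontinuous in both variables. By the last display and \eqref{eq:free}, their only possible limit is $\cG_q-\cG$. This proves the continuity and the convergence.

\emph{Step 3.} It remains to compute the value on the diagonal. We have $\cG_q-\cG=(x_dy_d)^{(\alpha-d)/2}W(\rho)$ with
$$
W(\rho):=\mathcal K(\rho)-c_{d,\alpha}\big(2\sinh\tfrac\rho2\big)^{\alpha-d}.
$$
We now know that $W$ is bounded and continuous on $[0,\infty)$. Thus $W(0)=\lim_{t\to0}\int Wk_t\,dV$, where $k_t$ is the hyperbolic heat kernel normalized to have multiplier $e^{-t\nu^2}$. As in \eqref{eq:spectral},
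$$
\int\mathcal Kk_t\,dV=\sigma_d\int_0^\infty\frac{e^{-t\nu^2}\tau(\nu)\,d\nu}{\Psi(\nu^2)-g(q)}+\one_{\mu<0}\,\sigma_d\,\frac{\pi\tan\pi|\mu|}{\Psi'(-\mu^2)}\,e^{t\mu^2}.
$$
For $t,\rho\leq1$ we have $k_t(\rho)=(4\pi t)^{-d/2}e^{-\rho^2/4t}(1+O(t+\rho^2))$, and the region $\rho>1$ contributes exponentially little. So the integral of the second term of $W$ equals its Euclidean counterpart up to a factor $1+O(t)$:
$$
\int c_{d,\alpha}\big(2\sinh\tfrac\rho2\big)^{\alpha-d}k_t\,dV=\sigma_d\int_0^\infty e^{-t\nu^2}\nu^{d-1-\alpha}\,d\nu+O\big(t^{1-\frac{d-\alpha}2}\big).
$$
The error tends to zero since $d-\alpha<2$. The integrand in \eqref{eq:R} is $O(\nu^{d-1-2\alpha})$ at infinity, and dominated convergence gives $W(0)=\sigma_dR(q)$.
\end{proof}

\section{Proof of the main result}\label{s:main}

We return to the full range $0<\alpha<d\wedge2$. It suffices to consider $\epsilon>0$ so small that $p\pm\epsilon$ lie in $(0,\bar q)$ and, if $d<2\alpha$, in $I$. Constants may now depend on $\epsilon$.

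\begin{lemma}\label{sign}
There are $\eta\in(0,1]$, $c_0>0$ and $n_0\in\mathbb N$ such that for $h\in\cH_\eta$ and $x_d\geq n_0$,
\begin{align*}
G_h(x,x)&\leq\beta_c-c_0E(x_d)\qquad\text{if }q_h(x_d)\geq p+\epsilon,\\
G_h(x,x)&\geq\beta_c+c_0E(x_d)\qquad\text{if }q_h(x_d)=p-\epsilon .
\end{align*}
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $h_j\in\cH_{1/j}$, at heights $n_j\geq j$, for $c_0=1/j$. Along a subsequence, $(h_j,n_j)$ has an exponent $q\in\{p-\epsilon\}\cup[p+\epsilon,\bar q]$. If $d<2\alpha$, then $D_{h_j}(n_je_d,n_je_d)/E(n_j)\to\sigma_dR(q)$ by Proposition \ref{convergence}. This limit is nonzero and has the sign of $p-q$, a contradiction.

Let $d\geq2\alpha$. The functions $\tilde h_j$ are locally bounded in $C^{1,1}$ and satisfy \eqref{eq:htilde}. Convergence of Riemann sums and \eqref{eq:power} therefore give $z_d^\alpha U_{h_j}(z)\to g(q)$, uniformly for $n_j/2\leq z_d\leq3n_j/2$. The number $g(q)$ is nonzero and has the sign of $\alpha/2-q=p-q$. Since $n^{\alpha-d}=o(E(n))$, we get a contradiction from \eqref{eq:duhamel} and \eqref{eq:bubble}.
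\end{proof}

\begin{lemma}\label{barriers}
For all sufficiently large $\ell\leq\infty$ there are $h^\pm\in\cH_\eta$ such that
$$
h^-(z)\sim(z\wedge\ell)^{p+\epsilon},\qquad h^+(z)\sim(z\wedge\ell)^{p-\epsilon}\qquad\text{for }z\geq1,
$$
uniformly in $\ell$, and
\begin{align*}
G_{h^-}(x,x)&\leq\beta_c&&\text{for }1\leq x_d\leq\ell,\\
G_{h^+}(x,x)&\geq\beta_c+c_0E(x_d)&&\text{for }n_0\leq x_d\leq\ell .
\end{align*}
If $\ell=\infty$, then $q_{h^\pm}(z)=p\mp\epsilon$ for large $z$.
\end{lemma}

\begin{proof}
We first show that there is an $n_1$ such that $G_h(x,x)\leq\beta_c$ for $x_d<n_0$ whenever $q_h=\bar q$ on $(0,n_1]$. Let $G^{\rm D}$ be the Green function of the free chain killed on leaving $\Z^d_+$. Its diagonal depends only on $x_d$ and is strictly below $\beta_c$. Hence $G^{\rm D}(x,x)\leq\beta_c-\delta$ for $x_d<n_0$, with some $\delta>0$. By \eqref{eq:tail} there is an $r$ such that $G_h(x,x)\leq G_{h,B(x,r)}(x,x)+\delta$ for all $h$ and $x$.

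Our $h$ equals $z^{\bar q}$ on $(0,n_1]$ and lies between $0$ and $z^{\bar q}$ beyond. By \eqref{eq:qbar}, we have $U_h\leq0$ on $\{1\leq y_d\leq n_0+r\}$ once $n_1$ is large. For $x_d<n_0$ this gives $G_{h,B(x,r)}\leq G^{\rm D}$, and the assertion follows.

Now let $q_{h^-}$ equal $\bar q$ up to $n_1$, then decrease with slope $-\eta$ in the variable $\ln z$ until it reaches $p+\epsilon$, and then stay constant up to $\ell$. Let $q_{h^+}=p-\epsilon$ up to $\ell$. Beyond $\ell$, both exponents decrease with slope $-\eta$ in $\ln z$ until they reach $0$, where they remain. The stated properties follow from Lemma \ref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and Theorem \ref{scaling}]
Take $\ell=\infty$, $\beta=\beta_c$ and $b=0$, and let $\Lambda\subset\Z^d_+$ be finite. The diagonal of $G_{h^-,\Lambda}$ is at most $\beta_c$, so $G_{h^-,\Lambda}\leq A_\Lambda$ entrywise by Theorem \ref{comp}.

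On $\Lambda':=\Lambda+n_0e_d$ the diagonal of $G_{h^+}$ is strictly above $\beta_c$. The same is then true of $G_{h^+,Y}$ for some finite $Y\supset\Lambda'$, and therefore $A_{\Lambda'}\leq G_{h^+}$ entrywise. Since $A_{\Lambda'}$ is a translate of $A_\Lambda$, we conclude from \eqref{eq:largeN} that
\begin{equation}\label{eq:sandwich}
G_{h^-}(x,y)\leq\beta_c\,\cC(x,y)\leq G_{h^+}(x+n_0e_d,y+n_0e_d).
\end{equation}
Theorem \ref{main}(1) now follows from Theorem \ref{green}.

If $d<2\alpha$, then by Proposition \ref{convergence} and \eqref{eq:free} the two sides of \eqref{eq:sandwich} converge after rescaling to $\cG_{p+\epsilon}$ and $\cG_{p-\epsilon}$, locally uniformly off the diagonal. Since $\cG_q$ is continuous in $q$, Theorem \ref{scaling} follows as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\emph{Step 1.} We construct admissible matrices in the presence of a field. Let $h\in\cH_1$ be bounded, $a,b>0$ and $Y\subset\Z^d_+$ finite. Let $G^b_Y$ be the inverse of the restriction of $H_h+b/(ah)$ to $Y$, and let $m_Y:=b\,G^b_Y\one$. By block inversion,
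\begin{equation}\label{eq:ghost}
\begin{pmatrix}G^b_Y+\beta\,m_Ym_Y^T&\beta\,m_Y\\ \beta\,m_Y^T&\beta\end{pmatrix}
\end{equation}
is admissible on $Y\cup\{\dagger\}$. The function $f=m_Y/(ah)$ solves $a\cL f+bf=b$ in $Y$ and vanishes outside, so $f(x)=1-\E_xe^{-bT_Y/a}$. The jump rates of $X$ are bounded, and therefore
$$
m_Y\uparrow ah\qquad\text{as }Y\uparrow\Z^d_+ .
$$
Next we use the resolvent identity and split the sum at $|y-x|=r$. Since $h\geq1$ on $\Z^d_+$, we obtain for every $r\geq1$
$$
0\leq G_{h,Y}(x,x)-G^b_Y(x,x)=\sum_yG_{h,Y}(x,y)\frac b{ah(y)}G^b_Y(y,x)\lesssim\frac ba\,r^d+r^{\alpha-d}\sup h .
$$
Thus the left side tends to zero as $b\to0$, uniformly in $x$ and $Y$.

\emph{Step 2.} Let $t:=\beta-\beta_c$ be small. For the lower bound take $h=h^-$, with $\ell$ and $a$ determined by
$$
C_0E(\ell)=t/2,\qquad\beta a^2\sup h^2=t/2 .
$$
By Lemma \ref{barriers} and \eqref{eq:rough}, the diagonal of \eqref{eq:ghost} is at most $\beta$. Theorem \ref{comp} and \eqref{eq:largeN} give $M_{\beta,b}\geq ah^-$ for all $b>0$.

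For the upper bound take $h=h^+$, with
$$
c_0E(\ell)=2t,\qquad\beta a^2h(\ell)^2=C_0E(\ell)+2t .
$$
Then $G_h(x,x)+\beta a^2h(x)^2\geq\beta+t$ for all $x_d\geq n_0$, by Lemma \ref{barriers} if $x_d\leq\ell$ and by \eqref{eq:rough} if $x_d\geq\ell$. Let $b$ be small. By Step 1, for every finite $\Lambda$ there is a $Y$ such that the diagonal of \eqref{eq:ghost} exceeds $\beta$ on $\Lambda+n_0e_d$. As in the proof of \eqref{eq:sandwich}, it follows that $M_{\beta,b}(x)\leq ah^+(x_d+n_0)$.

In both cases $\ell\sim\xi$ and $ah^\pm(z)\sim t^{1/2}(1\wedge z/\xi)^{p\mp\epsilon}$ for $z\geq1$. This proves the theorem.
\end{proof}

\appendix

\section{Existence and uniqueness of the exponent $p$}\label{s:p}

Let $d<2\alpha$. We prove \eqref{eq:p} and Remark \ref{rem}. We may use Sections \ref{s:green}--\ref{s:diag}, since $p$ does not appear there.

\emph{Step 1.} We record two properties of $\Psi$ for $1<\alpha<2$. By \eqref{eq:product}, the function $\Theta(\zeta):=\Psi(\zeta)/(\zeta+\frac14)$ is positive and decreasing on $(-t_0,\infty)$. Moreover,
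\begin{equation}\label{eq:Psibounds}
\nu^\alpha\leq\Psi(\nu^2)\leq(\nu^2+\tfrac14)^{\alpha/2}\qquad\text{for }\nu>0 .
\end{equation}
Indeed, $\operatorname{Re}(\ln\Gamma)''$ is bounded and harmonic in $\{\operatorname{Re}z\geq\frac12\}$. By the reflection formula it equals $\pi^2/(2\cosh^2\pi\nu)$ at $\frac12+i\nu$, so it is positive in this half-plane. Hence $\ln\Psi(\nu^2)$ is convex in $\alpha\geq0$. Its values at $\alpha=0,1,2$ are $0$, $\ln(\nu\coth\pi\nu)$ and $\ln(\nu^2+\frac14)$, and \eqref{eq:Psibounds} follows.

\emph{Step 2.} The function $R$ is continuous by dominated convergence. Where $\mu\geq0$, it is strictly decreasing because $g$ is. It remains to treat $d=2$ and $m:=-\mu\in(0,\frac{\alpha-1}2]$. We abbreviate $\Psi'=\Psi'(-m^2)$, $\Psi''=\Psi''(-m^2)$ and $\Phi(\nu):=\Psi'/(\Psi(\nu^2)-\Psi(-m^2))$. Then
\begin{equation}\label{eq:derivative}
\Psi'\,\frac{dR}{dm}=\frac{\pi^2}{\cos^2\pi m}+2\pi m\tan(\pi m)\frac{\Psi''}{\Psi'}-2m\int_0^\infty\Phi(\nu)^2\,\nu\tanh\pi\nu\,d\nu .
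\end{equation}
Since $t_k-m^2\geq\alpha$, the first formula in \eqref{eq:fractions} gives
$$
-\Psi''\leq\frac2\alpha\Psi'\qquad\text{and}\qquad\Phi(\nu)\leq\frac1{\nu^2+m^2}+\frac1\alpha .
$$
The first inequality and $\tan\pi m\geq\pi m$ show that the first two terms in \eqref{eq:derivative} add up to at least $\pi^2$. The second inequality, together with $\tanh\pi\nu\leq1\wedge\pi\nu$ and $2m\leq\alpha-1$, gives
$$
2m\int_0^1\Phi(\nu)^2\,\nu\tanh\pi\nu\,d\nu\leq\frac{\pi^2}2+\frac{4m}\alpha(1+\ln\pi)+\frac m{\alpha^2}\leq\frac{\pi^2}2+1+\ln\pi+\frac18 .
$$
Since $\Gamma\leq1$ on $[1,2]$, we have $\Psi(-m^2)\leq\frac1\pi\cos\pi m\leq\frac1\pi(1-4m^2)$. Hence $\Psi'\leq\Theta(-m^2)\leq4/\pi$. With \eqref{eq:Psibounds} we get $\Phi(\nu)\leq\frac4{\pi-1}\nu^{-\alpha}$ for $\nu\geq1$, and so
$$
2m\int_1^\infty\Phi(\nu)^2\,\nu\tanh\pi\nu\,d\nu\leq\frac8{(\pi-1)^2}.
$$
The two bounds add up to less than $9<\pi^2$. Thus $dR/dm>0$, and $R$ is strictly decreasing on $I$.

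\emph{Step 3.} We show that $R$ changes sign. Let $\psi\in C_c^\infty(\R^d_+)$. By Proposition \ref{continuum}, the function $u=\cG_{\alpha/2}\psi$, extended by zero, is continuous on $\R^d$, vanishes at infinity and solves $(-\Delta)^{\alpha/2}u=\psi$ in $\R^d_+$. By the maximum principle, $\cG_{\alpha/2}$ is the Dirichlet Green function of the half-space. The classical formula for it, which follows from \cite{BGR} by inversion, is
$$
\cG_{\alpha/2}(x,y)=\frac{\Gamma(d/2)\,|x-y|^{\alpha-d}}{2^\alpha\pi^{d/2}\Gamma(\alpha/2)^2}\int_0^{4x_dy_d/|x-y|^2}\frac{t^{\alpha/2-1}\,dt}{(1+t)^{d/2}} .
$$
Extending the integral to infinity gives $\cG$. Therefore, by Proposition \ref{convergence},
\begin{equation}\label{eq:Rdir}
R(\alpha/2)=-\frac{\Gamma(d/2)^2}{(d-\alpha)\,\Gamma(\alpha/2)^2}<0 .
\end{equation}

For $d=3$, Step 1 gives $\Psi(\nu^2)-\Psi(0)\leq\nu^2\Theta(\nu^2)<\nu^\alpha$. Hence $R(q)>0$ for $q$ close to $\frac{\alpha-1}2$.

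For $d\leq2$ we show that $R(0)>0$. Let $h=\one_{\Z^d_+}$ and $x=ne_d$, and let $v$ be the Green function of $L$ on a finite subset of $\Z^d$, with pole $x$. The variational principle and \eqref{eq:gsr} give
$$
G_h(x,x)\geq2v(x)-(hv,H_hhv)\geq v(x)+\frac12\sum_{y_d,z_d\leq0}J(y-z)(v(y)-v(z))^2 .
$$
By Fatou's lemma the resulting inequality holds for $v=G(\cdot,x)$. We keep only the terms with $|y|\leq n$ and $|z|\geq Cn$, with $C$ large. By Theorem \ref{green}, $v(y)-v(z)\gtrsim n^{\alpha-d}$ for these terms. So $G_h(x,x)-\beta_c\gtrsim n^{\alpha-d}$, and $R(0)>0$ by Theorem \ref{diag}. This completes the proof of \eqref{eq:p}.

\emph{Step 4.} We verify Remark \ref{rem}. For $d=2$, we split \eqref{eq:R} at $\nu=1$ and use Stirling's formula to find
$$
R(\tfrac{\alpha-1}2)=\frac{\Psi(0)}{2\alpha-2}-\frac1{2-\alpha}+O(1)\qquad\text{uniformly in }1<\alpha<2 .
$$
The left side is continuous in $\alpha$, and (b) follows. In particular, $p>\frac{\alpha-1}2$ for $\alpha$ near $d/2$ in all three dimensions. The equation $R(p)=0$ then reads
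$$
g(p)\int_0^\infty\frac{\tau(\nu)\,d\nu}{\Psi(\nu^2)(\Psi(\nu^2)-g(p))}=-R(\alpha/2).
$$
As $g(p)>0$, the integral is at least $(2\alpha-d)^{-1}-O(1)$. So $g(p)=O(2\alpha-d)$, and the integral equals $(2\alpha-d)^{-1}+O(1)$. Part (a) now follows from \eqref{eq:Rdir} and $g'(\alpha/2)=-\frac\alpha2\Gamma(\alpha/2)^2$.\qed

\end{document}
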